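\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
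\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title{Kinetic square roots with an absorbing boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Kato square root problem for the Kolmogorov operator
$\partial_t+v\cdot\nabla_x-\Div_v(A\nabla_v)$ with absorbing boundary conditions on
every convex open set in the variables $(t,x)$. The coefficients are complex, bounded,
measurable and uniformly accretive, and velocities are unrestricted. The domain of the
square root consists of the functions with one velocity derivative, half a derivative
along characteristics, and a finite Hardy integral for the backward exit time. The
constants depend only on dimension and ellipticity. This extends the whole-space theorem
of Nystr\"om (2026) to boundary value problems, in which the square roots of the operator
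and of its adjoint have different domains. The proof turns the grazing multiplier of
Niebel and Valentini (2026) into a logarithmic barrier. On a non-convex domain, we show
that the description can fail even for $A=I$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The kinetic square root problem}

Let $d\ge1$ and $z=(t,x,v)\in\R\times\R^d\times\R^d$. We study
\[
  \cL=T-\Div(A\nabla),\qquad T=\partial_t+v\cdot\nabla_x ,
\]
where $\nabla$, $\Div$ and $\Delta$ act in $v$. The complex matrix $A=A(z)$ is
measurable on $\R^{1+2d}$ and satisfies
\begin{equation}\label{eq:ell}
  \Re (Aa\cdot\bar a)\ge\kappa|a|^2,\qquad |Aa|\le\Lambda|a|,\qquad a\in\mathbb C^d,
\end{equation}
with $0<\kappa\le\Lambda$. Let $G\subseteq\R^{1+d}$ be a nonempty open set of points
$(t,x)$, and put $\cG=G\times\R^d$. The flow of $T$ and its backward and forward exit
times are
\[
  \Phi_sz=(t+s,x+sv,v),\qquad
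  \tau_\mp(z)=\inf\{s>0:\Phi_{\mp s}z\notin\cG\}\in(0,\infty].
\]
The absorbing boundary condition prescribes zero values where characteristics enter
$\cG$, and nothing where they leave.

Kato's problem \cite{Kato} is to describe the domain of the square root of an accretive
operator without reference to its coefficients. For $\cL$ on the whole space, it was
recently solved by Nystr\"om \cite{Nys}. There $T$ is skew-adjoint, and $\cL$ and
$\cL^*$ share one energy space. An absorbing boundary destroys both properties. The
square root controls half a derivative along characteristics, which is exactly the order
at which a boundary value turns into an integrability condition. This condition has to
be present on the incoming boundary and absent on the outgoing one, and the two meet at
the grazing set. Traces do not provide a way round: for unrestricted velocities with
Lebesgue measure, the natural trace estimate fails on every bounded $C^1$ position
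domain \cite[Proposition~3.1]{NV}. To our knowledge, the problem was open for every
domain with a spatial boundary, including the half-space.

\subsection{Main results}

We write $\norm\cdot$ for the $L^2$ norm and $\pair\cdot\cdot$ for the inner product
and its extension to $H^{-1}_v\times H^1_v$. Implicit constants depend only on
$d,\kappa,\Lambda$. Set
\[
  \cX(G)=\{u\in L^2(G;H^1_v):Tu\in L^2(G;H^{-1}_v)\}.
\]
Let $\varrho(t,x)$ be the Euclidean distance to $\R^{1+d}\setminus G$, and let
$\zeta_\eps=\min\{(\varrho/\eps-1)_+,1\}$, with $\zeta_\eps=1$ if $G=\R^{1+d}$. Define
\begin{equation}\label{eq:absorb}
  \cX_\mp(G)=\Big\{u\in\cX(G):\lim_{\eps\downarrow0}
  \int_\cG(T\zeta_\eps)_\pm|u|^2\dd z=0\Big\}.
\end{equation}
For smooth $G$ and $u\in C_c(\overline\cG)$, the limit defining $\cX_-$ is the integral
of $|u|^2|n_t+v\cdot n_x|$ over the incoming boundary, $(n_t,n_x)$ being the unit
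normal. Thus $\cX_-(G)$ expresses the absorbing condition. The operator $\cL_G$ is
$\cL$ with domain
\[
  \D(\cL_G)=\{u\in\cX_-(G):\cL u\in L^2(\cG)\}.
\]
The candidate spaces are $\cE_\mp(G)=\{u\in L^2(G;H^1_v):[u]_\mp<\infty\}$, where
\begin{gather*}
  [u]_\mp^2=\norm{\nabla u}^2+\cI(u)+\int_\cG\frac{|u|^2}{\tau_\mp}\dd z,\\
  \cI(u)=\int_\cG\int_0^{\tau_-(z)}\frac{|u(z)-u(\Phi_{-s}z)|^2}{s^2}\dd s\dd z .
\end{gather*}
For $G=\R^{1+d}$ we drop the subscripts and write $\cL$, $\cX$, $\cE$ and $[u]$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $A$ satisfy \eqref{eq:ell}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $G$ is convex, then $\cL_G$ is maximal accretive in $L^2(\cG)$. Its adjoint is
$-T-\Div(A^*\nabla)$ with the absorbing condition $\cX_+(G)$.
\item If $G$ is convex, then $\D(\cL_G^{1/2})=\cE_-(G)$ and
$\D(\cL_G^{*1/2})=\cE_+(G)$, with
\[
  \norm{\cL_G^{1/2}u}\asymp[u]_-,\qquad \norm{\cL_G^{*1/2}u}\asymp[u]_+ .
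\]
The constants depend only on $d,\kappa,\Lambda$.
\item There is a connected open set $G$ on which, for $A=I$, the domain $\D(\cL_G)$ is
not contained in $\cE_-(G)$.
\end{enumerate}
\end{theorem}

Part (ii) needs neither smoothness nor boundedness of $G$. It covers
$G=\R\times\Omega$ and the initial--boundary value problem on $G=(0,t_1)\times\Omega$,
for every convex $\Omega\subseteq\R^d$.

\begin{corollary}[Spatial regularity up to the boundary]\label{cor:ext}
Let $G$ be convex. Then $\cX_-(G)$ embeds continuously in $\cE_-(G)$. Every
$u\in\cE_-(G)$ is the restriction of some $U\in\cE$ with
\[
  \norm U+[U]+\norm{(-\Delta_x)^{1/6}U}\lesssim\norm u+[u]_- .
\]
\end{corollary}

\begin{remark}[The operator form of the result]\label{rem:TG}
Let $-T_G$ generate the contraction semigroup
$S(s)u=\one_{\{\tau_->s\}}\,u\circ\Phi_{-s}$ of absorbed free transport. Then
\[
  \int_0^\infty\norm{u-S(s)u}^2\frac{\dd s}{s^2}
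  =\cI(u)+\int_\cG\frac{|u|^2}{\tau_-}\dd z .
\]
By Lemma~\ref{lem:root}(b) below, $[u]_-\asymp\norm{\nabla u}+\norm{T_G^{1/2}u}$, and
the same holds for $[u]_+$ and $T_G^*$. In particular, $\cE_\mp(G)$ are Hilbert spaces,
and (ii) reads
\[
  \norm{\cL_G^{1/2}u}\asymp\norm{\nabla u}+\norm{T_G^{1/2}u}.
\]
On a half-space, a test function which vanishes near the closure of the incoming
boundary, but not identically on the outgoing boundary, belongs to $\cE_-\setminus\cE_+$.
\end{remark}

\begin{remark}[What remains open]
Part (iii) shows that some geometric hypothesis is necessary. It does not show that
convexity is necessary, and we do not treat non-convex smooth or Lipschitz domains.
\end{remark}

\subsection{The half-space barrier}

Let $y$ be the height above a flat wall and $w$ the normal velocity, so that
$\tau_-=y/w$ for $w>0$. Niebel and Valentini \cite[Section~2]{NV} obtain the half-space
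trace estimate from a bounded multiplier depending on $r=wy^{-1/3}$. Its transport
derivative has the wrong sign in a window near $w=0$. They pay for this window with a
velocity derivative, and obtain a Hardy inequality on the cone $|w|<2y^{1/3}$. This
mechanism is our starting point, and we change it in two ways.

First, $1/\tau_-$ is not integrable along an incoming characteristic, so it is not
dominated by the transport derivative of a bounded multiplier. We therefore use the
logarithm of a function $\fd=y^{1/3}\Psi(r)$, which measures the kinetic distance to the
incoming boundary. Second, we replace the Poincar\'e inequality of \cite{NV} by
concavity in $w$. The result is the pointwise inequality
\begin{equation}\label{eq:intro-barrier}
  (6T-\Delta)\log\fd\ge c\,\fd^{-2}.
\end{equation}
Pointwise inequalities of this type pass to minima. Taking the minimum over half-spaces
containing $G$ gives a barrier on every convex set.

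\subsection{How the barrier enters the square root estimate}

We approximate absorption by bounded potentials $V_n$ on the whole space. They act off
the region where the barrier is positive. That region contains $\cG$ together with its
forward shadow under the flow, so no cut-off is made at the outgoing boundary.

Testing the equation with a small negative power of the barrier yields a Hardy
inequality of order slightly above one. Interpolation then gives the Hardy inequality of
order exactly one for the square root. This inequality controls the difference between
the penalised and the free resolvents, so the whole-space theorem gives
$[u]_-\lesssim\norm{\cL_G^{1/2}u}$ in the limit. The reverse inequality follows by
duality between $\cE_-$ and $\cE_+$.

\subsection{Previous literature}

\subsubsection*{Square roots}
The elliptic problem on $\R^d$ was solved in \cite{AHLMT}. Domains are treated in
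\cite{AT,BEH}, and the use of Hardy inequalities for Dirichlet conditions is familiar
from that theory. The parabolic problem with measurable coefficients was solved in
\cite{AEN}, with a shorter proof in \cite{AtEN}. Ouhabaz \cite{Ouh} considers parabolic
initial--boundary value problems with coefficients that are regular in time. The duality
argument for square roots, and the example of $\partial_t$ on a half-line, go back to
Lions \cite{Lions}. The closest result is \cite{Nys}, which is the case $G=\R^{1+d}$ of
Theorem~\ref{thm:main}. We use that case as an ingredient.

\subsubsection*{Kinetic boundary estimates}
Weak solutions and H\"older estimates for rough real coefficients are studied in
\cite{Sil,Zhu}. Self-similar functions of $wy^{-1/3}$ describe the behaviour at the
grazing set in \cite{HJV,HLW,KW}. The link between strict supersolutions and Hardy
inequalities is Ancona's \cite{Anc}. The whole-space gain of one third of a spatial
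derivative is due to Bouchut \cite{Bou}; see \cite{AIN} for weak solutions.

\subsection{Proof architecture and outline}

Section~\ref{sec:prelim} collects operator facts and Green's identities.
Section~\ref{sec:barrier} constructs the barrier, and Section~\ref{sec:pen} proves
uniform estimates for the penalised operators. Section~\ref{sec:convex} proves
Theorem~\ref{thm:main}(i)--(ii) and Corollary~\ref{cor:ext}. Section~\ref{sec:counter}
contains the counterexample. The appendix proves the whole-space theorem in the form
that we use.

\section{Square roots and Green's identities}\label{sec:prelim}

An accretive operator $B$ is maximal accretive if $\mu+B$ is onto for $\mu>0$.

\begin{lemma}[Square roots of accretive operators]\label{lem:root}
Let $B$ be maximal accretive in a Hilbert space, and let $\mu>0$. The following hold with
absolute constants.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
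\item $\D(B)$ is a core for $B^{1/2}$, and $(B^{1/2})^*=B^{*1/2}$. The operators
$(\mu+B)^{1/2}$ and $B^{1/2}$ have the same domain and differ by an operator of norm
$\lesssim\mu^{1/2}$. Moreover,
\begin{equation}\label{eq:bal}
  (\mu+B)^{-1/2}=\frac1\pi\int_0^\infty s^{-1/2}(\mu+s+B)^{-1}\dd s .
\end{equation}
Hence $\norm{(\mu+B)^{-1/2}}\le\mu^{-1/2}$ and $\norm{B^{1/2}(\mu+B)^{-1/2}}\lesssim1$.
\item With $\norm{B^{1/2}u}=\infty$ for $u\notin\D(B^{1/2})$,
\[
  \norm{B^{1/2}u}^2\asymp\int_0^\infty\norm{u-(1+\lambda^2B)^{-1}u}^2
  \frac{\dd\lambda}{\lambda^3}
  \asymp\int_0^\infty\norm{u-e^{-sB}u}^2\frac{\dd s}{s^2}.
\]
\item If $|\pair u{B^*\psi}|\le K\norm{B^{*1/2}\psi}$ for all $\psi\in\D(B^*)$, then
$u\in\D(B^{1/2})$ and $\norm{B^{1/2}u}\lesssim K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are standard \cite[Chapters~3, 6 and~7]{Haase}. Part (b) expresses
that $\D(B^{1/2})$ is the real interpolation space with parameters $(1/2,2)$ between the
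Hilbert space and $\D(B)$. Its constants are absolute because an orthogonal sum of
maximal accretive operators is maximal accretive. The homogeneous form follows on
replacing $B$ by $NB$ and letting $N\to\infty$.

For (c), let $g\in\D(B^{*1/2})$ and $\psi=(\mu+B^*)^{-1/2}g\in\D(B^*)$. Then
\[
  |\pair u{(\mu+B^*)^{1/2}g}|=|\pair u{(\mu+B^*)\psi}|
  \le(\mu^{1/2}\norm u+CK)\norm g .
\]
Thus $\norm{(\mu+B)^{1/2}u}\le\mu^{1/2}\norm u+CK$, and we let $\mu\downarrow0$.
\end{proof}

\begin{lemma}[Green's identities]\label{lem:green}
Let $G$ be open, $u\in\cX_-(G)$ and $\psi\in\cX_+(G)$. Then
\[
  \Re\pair{Tu}u\ge0,\qquad \pair{Tu}\psi+\overline{\pair{T\psi}u}=0 .
\]
\end{lemma}

\begin{proof}
Mollification in $(t,x)$ commutes with $T$. Therefore, for $f,g\in\cX(G)$ and real
$\theta\in C_c^\infty(\R^d_v)$,
\begin{equation}\label{eq:green}
  \pair{Tf}{\zeta_\eps\theta g}+\overline{\pair{Tg}{\zeta_\eps\theta f}}
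  =-\int_\cG\theta\,(T\zeta_\eps)f\bar g .
\end{equation}
Take $f=g=u$ and let $\theta$ increase to $1$ through dilates of a fixed cut-off. Then
let $\eps\downarrow0$. By \eqref{eq:absorb},
\[
  2\Re\pair{Tu}u=\lim_{\eps\downarrow0}\int_\cG(T\zeta_\eps)_-|u|^2\ge0 .
\]
In particular, these integrals are bounded for small $\eps$. In the same way,
$\int(T\zeta_\eps)_+|\psi|^2$ is bounded. Applying Cauchy--Schwarz separately to
$(T\zeta_\eps)_+$ and $(T\zeta_\eps)_-$ gives $\int|T\zeta_\eps||u||\psi|\to0$. The
second claim now follows from \eqref{eq:green} with $f=u$ and $g=\psi$.
\end{proof}

We call a real function $\omega$ on $\R^{1+2d}$ \emph{admissible} if it is bounded and
uniformly Lipschitz in $v$ and along characteristics.

\begin{lemma}[Weighted energy inequality]\label{lem:energy}
If $u\in\cX$ and $\omega$ is admissible, then $\omega u\in\cX$ and
\begin{equation}\label{eq:W}
  \Re\pair{\cL u}{\omega^2u}\ge\frac\kappa2\norm{\omega\nabla u}^2
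  -\int\Big(\omega\,T\omega+\frac{2\Lambda^2}\kappa|\nabla\omega|^2\Big)|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Cut-offs in $v$ and mollification in $(t,x)$ approximate $u$ in $\cX$ by functions whose
transport derivative is in $L^2$. For these, the product rule and
$\Re\pair{Tu}{\omega^2u}=-\int\omega\,T\omega\,|u|^2$ hold by calculus along
characteristics. Both pass to the limit. The diffusion term is estimated by
\eqref{eq:ell} and Young's inequality.
\end{proof}

The square root statement in the next theorem is due to Nystr\"om \cite{Nys}.

\begin{theorem}[The whole space]\label{thm:whole}
For $\lambda>0$ and $f,F\in L^2$, the equation $u+\lambda^2\cL u=f+\lambda\Div F$ has a
unique solution $u=:R_\lambda(f+\lambda\Div F)$ in $\cX$, and
$\norm u\lesssim\norm f+\norm F$. The operator $\cL$ is maximal accretive,
$\D(\cL^{1/2})=\cE$, and
\[
  \norm{\cL^{1/2}u}\asymp[u]\gtrsim\norm{(-\Delta_x)^{1/6}u}.
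\]
\end{theorem}

A proof is included in Appendix~\ref{app}.

\section{The grazing barrier}\label{sec:barrier}

In Sections~\ref{sec:barrier}--\ref{sec:convex}, the set $G$ is convex. If
$G=(-\infty,t_1)\times\R^d$ with $t_1\le\infty$, then $\tau_-=\infty$ and no barrier is
needed. In that case we put $\delta_n=\infty$ and $V_n=0$. In all other cases we use the
following functions.

\begin{proposition}[Barrier on a convex set]\label{prop:barrier}
There are absolute constants $c_1,C_1>0$ and a nonincreasing sequence
$\delta_n\colon\R^{1+2d}\to[1/n,\infty)$ with the following properties, where
$V_n:=n^{-2}\delta_n^{-4}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\delta_n$ is Lipschitz in $v$, $\delta_n^2$ is Lipschitz along characteristics,
and $|\nabla\delta_n|+|T\delta_n^2|\le C_1$.
\item On $\cG$, one has $\delta_n\ge c_1\min\{\varrho^{1/3},\tau_-^{1/2}\}$ and
$\lim_n\delta_n^2\le C_1\tau_-$.
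\item For every $g\in L^2(\R^{1+d};H^1_v)$,
\begin{equation}\label{eq:H}
  c_1\norm{g/\delta_n}^2\le\int(T\log\delta_n)|g|^2
  +C_1\Big(\norm{\nabla g}^2+\int V_n|g|^2\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The logarithmic profile}

Define the Lipschitz function $p$ and the profile $\Psi$ by
\[
  p(r)=\begin{cases}-1/r,&r\le-1,\\ 2+r,&|r|\le1,\\
  \frac1{2r}+\frac5{2r^2},&r\ge1,\end{cases}
  \qquad \Psi(r)=\exp\Big(-\int_{-1}^rp\Big).
\]
For $(y,w)\in\R^2$, set
\[
  \fd(y,w)=y^{1/3}\Psi(wy^{-1/3})\quad(y>0),\qquad
  \fd(y,w)=\max\{-w,0\}\quad(y\le0).
\]

\begin{lemma}[Coercive logarithmic profile]\label{lem:profile}
Almost everywhere on $\{\fd>0\}$,
\begin{equation}\label{eq:profile}
  (6w\partial_y-\partial_w^2)\log\fd\ge c\,\fd^{-2},\qquad
  |\partial_w\fd|+|w\partial_y\fd^2|\le C .
\end{equation}
For $y>0$,
\begin{equation}\label{eq:size}
  c\min\{y^{1/3},(y/w_+)^{1/2}\}\le\fd\le C(y/w_+)^{1/2}.
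\end{equation}
The function $\fd^2$ is $C^{1,1}_{\rm loc}$ in $w$ for each $y$, and Lipschitz in $y$
for each $w\ne0$.
\end{lemma}

\begin{proof}
For $y>0$ and $r=wy^{-1/3}$, differentiation gives
\begin{gather*}
  (6w\partial_y-\partial_w^2)\log\fd=y^{-2/3}\big(2r(1+rp)+p'\big),\\
  \partial_w\fd=-p\Psi,\qquad w\partial_y\fd^2=\tfrac23\,r(1+rp)\Psi^2 .
\end{gather*}
The quantities involved are as follows.
\[
\begin{array}{c|c|c|c}
 \text{range}&\Psi&1+rp&2r(1+rp)+p'\\ \hline
 r<-1&|r|&0&r^{-2}\\
 |r|<1&\asymp1&(1+r)^2&2r(1+r)^2+1\ge19/27\\
 r>1&\asymp r^{-1/2}&\frac32+\frac5{2r}&\ge3r+5-\frac{11}2\ge2r
\end{array}
\]
In each row the last entry is at least $c\Psi^{-2}$, and both $p\Psi$ and
$r(1+rp)\Psi^2$ are bounded. This proves \eqref{eq:profile} for $y>0$, and the second
column gives \eqref{eq:size}. For $y\le0$ and $w<0$ we have $\fd=|w|$, so
\eqref{eq:profile} is immediate.

Regularity in $w$ holds because $p$ is Lipschitz. If $w<0$, then $\fd=|w|$ for all
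$y\le|w|^3$. If $w>0$, then $\fd^2\le Cy/w$ for $y>0$. Thus $\fd^2$ is continuous across
$y=0$, and \eqref{eq:profile} makes it Lipschitz in $y$.
\end{proof}

The transport contribution $2r(1+rp)$ is negative only for $-1<r<0$. There the
concavity term $p'=1$ outweighs it.

\subsection{Globalisation}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Choose countably many open half-spaces containing $G$ whose closures have intersection
$\overline G$. Discard those of the form $\{t<t_1\}$, and list the others as
$H_1,H_2,\dots$, with repetitions if necessary. There are two types.
\begin{itemize}[leftmargin=*]
\item $H_k=\{y>0\}$, where $y=\nu_0t+\nu\cdot x+\nu_1$ and $|\nu|=1$. Put
$w=Ty=\nu_0+\nu\cdot v$, $\fd_k=\fd(y,w)$ and $\tau_k=y/w_+$. On functions of $(y,w)$,
one has $T=w\partial_y$ and $\Delta=\partial_w^2$.
\item $H_k=\{t>t_0\}$. Put $\fd_k=(t-t_0)_+^{1/2}$ and $\tau_k=t-t_0$.
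\end{itemize}
In both cases, $(6T-\Delta)\log\fd_k\ge c\,\fd_k^{-2}$ almost everywhere on
$\{\fd_k>0\}$, and $|\nabla\fd_k|+|T\fd_k^2|\le C$. Define
\[
  \rho_k=(\fd_k^2+n^{-2})^{1/2},\qquad \delta_n=\min_{k\le n}\rho_k .
\]
Property (a) follows. By convexity, a ray which leaves $G$ also leaves $\overline G$
immediately afterwards. Hence $\tau_-=\inf_k\tau_k$ on $\cG$. Since $y\ge\varrho$ on
$G$, property (b) follows from \eqref{eq:size}.

On $\{\fd_k>0\}$, the chain rule gives
\begin{align*}
  (6T-\Delta)\log\rho_k
  &=\frac{\fd_k^2}{\rho_k^2}(6T-\Delta)\log\fd_k
   -\frac{2|\nabla\fd_k|^2}{n^2\rho_k^4}
  \ge c\rho_k^{-2}-Cn^{-2}\rho_k^{-4}.
\end{align*}
Almost everywhere on $\{\fd_k=0\}$, the left-hand side is zero and $\rho_k=1/n$. Taking
$C\ge c$, the inequality holds there too.

For fixed $(t,x)$, the function $\log\delta_n$ is a minimum of finitely many
$C^{1,1}_{\rm loc}$ functions of $v$, so it is locally semiconcave. Its Laplacian is a
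measure with nonpositive singular part. On $\{\delta_n=\rho_k\}$, the density of the
absolutely continuous part is $\Delta\log\rho_k$ almost everywhere. On the same set,
$T\log\delta_n=T\log\rho_k$ almost everywhere. Consequently, for almost every $(t,x)$,
\[
  (6T-\Delta)\log\delta_n\ge c\,\delta_n^{-2}-CV_n
\]
as distributions in $v$. Test this with $|g|^2$, first for $g\in C_c^\infty$. By (a),
\[
  \int\nabla\log\delta_n\cdot\nabla|g|^2\le C\norm{g/\delta_n}\norm{\nabla g},
\]
and Young's inequality gives \eqref{eq:H}. For fixed $n$, all coefficients in
\eqref{eq:H} are bounded, so it extends by density.
\end{proof}

\section{Penalised operators: the Hardy inequality and resolvent comparison}
\label{sec:pen}

On the whole space, let $\cL_n=\cL+V_n$ and $R^n_\lambda=(1+\lambda^2\cL_n)^{-1}$. As
$0\le V_n\le n^2$, the operator $\cL_n$ is maximal accretive on $\D(\cL)$. It is
injective, since \eqref{eq:W} gives
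$\Re\pair{\cL_nu}u\ge\frac\kappa2\norm{\nabla u}^2$. Implicit constants do not depend
on $n$.

\begin{proposition}[Uniform lower bound]\label{prop:pen}
Every $U\in\D(\cL_n^{1/2})$ satisfies
\[
  [U]+\norm{U/\delta_n}\lesssim\norm{\cL_n^{1/2}U}.
\]
\end{proposition}

If $\delta_n=\infty$, this is Theorem~\ref{thm:whole}. Otherwise it follows from that
theorem and Lemmas~\ref{lem:hardy} and~\ref{lem:compare}.

\subsection{The Hardy inequality}

\begin{lemma}[Supercritical Hardy inequality]\label{lem:super}
There is $\eps=\eps(\kappa,\Lambda)\in(0,1)$ such that
\[
  \norm{\delta_n^{-1-\eps}u}\lesssim\norm u^{(1-\eps)/2}\norm{\cL_nu}^{(1+\eps)/2},
  \qquad u\in\D(\cL).
\]
\end{lemma}

\begin{proof}
The weight $\omega=\delta_n^{-\eps}$ is admissible, with
$T\omega=-\eps\omega\,T\log\delta_n$ and $|\nabla\omega|\le C_1\eps\omega/\delta_n$.
Put $g=\omega u$ and $X=\norm{g/\delta_n}<\infty$. Since
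$\norm{\omega\nabla u}^2\ge\frac12\norm{\nabla g}^2-C\eps^2X^2$, inequality
\eqref{eq:W} gives
\[
  \Re\pair{\cL_nu}{\omega^2u}\ge\eps\int(T\log\delta_n)|g|^2
  +\frac\kappa4\norm{\nabla g}^2+\int V_n|g|^2-C\eps^2X^2 .
\]
If $C_1\eps\le\min\{\kappa/4,1\}$, then by \eqref{eq:H} the right-hand side is at least
$(c_1\eps-C\eps^2)X^2$. Fix $\eps$ so small that this coefficient is positive. With
$\theta=2\eps/(1+\eps)$, H\"older's inequality yields
\[
  X^2\lesssim\norm{\cL_nu}\norm{\delta_n^{-2\eps}u}
  \le\norm{\cL_nu}\norm u^{1-\theta}X^\theta .
\]
Solving for $X$ proves the claim.
\end{proof}

\begin{lemma}[Critical Hardy inequality]\label{lem:hardy}
For $U\in\D(\cL_n^{1/2})$, one has $\norm{U/\delta_n}\lesssim\norm{\cL_n^{1/2}U}$.
\end{lemma}

\begin{proof}
For $\lambda_0\in[1,2]$ and $k\in\mathbb Z$, set
\[
  \lambda_k=2^k\lambda_0,\qquad u_k=R^n_{\lambda_k}U,\qquad
  b_k=\lambda_k^{-1}\norm{U-u_k}.
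\]
By Lemma~\ref{lem:root}(b) and averaging, we can choose $\lambda_0$ with
$\sum b_k^2\lesssim\norm{\cL_n^{1/2}U}^2$. In $L^2$, we have $u_k\to U$ as
$k\to-\infty$. As $k\to\infty$, we have $u_k\to0$, because $\cL_n$ is injective. Thus
$U=\sum g_k$ with $g_k=u_k-u_{k+1}$.

Put $\beta_k=b_k+b_{k+1}$. From $\cL_nu_k=\lambda_k^{-2}(U-u_k)$ and
Lemma~\ref{lem:super}, we get
\[
  \norm{g_k}\lesssim2^k\beta_k,\qquad \norm{\cL_ng_k}\lesssim2^{-k}\beta_k,\qquad
  \norm{\delta_n^{-1-\eps}g_k}\lesssim2^{-\eps k}\beta_k .
\]
On $Z_j=\{2^j\le\delta_n<2^{j+1}\}$, the first and third bounds give
\[
  \norm{U/\delta_n}_{L^2(Z_j)}\lesssim\sum_k\min\{2^{k-j},2^{\eps(j-k)}\}\beta_k .
\]
Square, sum over $j$, and apply Young's convolution inequality.
\end{proof}

\subsection{Comparison with the free resolvent}

\begin{lemma}[Resolvent comparison]\label{lem:compare}
For $U\in\D(\cL_n^{1/2})$,
\[
  \norm{\cL^{1/2}U}\lesssim\norm{\cL_n^{1/2}U}+\norm{U/\delta_n}.
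\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and let $\omega=\lambda^2/(\lambda^2+\delta_n^2)$. By
Proposition~\ref{prop:barrier}(a) and $V_n\le\delta_n^{-2}$,
\begin{equation}\label{eq:omega}
  \lambda|\nabla\omega|+\lambda^2|T\omega|+\lambda^2V_n(1-\omega)\lesssim\omega\le1 .
\end{equation}
Put $u=R^n_\lambda U$ and $Y=\norm{U-u}+\norm{\omega U}$. Then $\norm{\omega u}\le Y$
and
\[
  \lambda^2\cL u=U-u-\lambda^2V_nu .
\]
Test this equation with $\omega^2u$. Using \eqref{eq:W}, \eqref{eq:omega} and
$V_n\ge0$, we obtain $\lambda\norm{\omega\nabla u}\lesssim Y$.

The function $\tilde u=(1-\omega)u\in\cX$ satisfies
$\lambda^2\cL\tilde u=f+\lambda\Div F$, where
\begin{align*}
  f&=(1-\omega)(U-u-\lambda^2V_nu)-\lambda^2(T\omega)u
     +\lambda^2A\nabla u\cdot\nabla\omega,\\
  F&=\lambda uA\nabla\omega .
\end{align*}
By \eqref{eq:omega}, $\norm f+\norm F\lesssim Y$. Uniqueness in
Theorem~\ref{thm:whole} gives
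$\tilde u-R_\lambda\tilde u=R_\lambda(f+\lambda\Div F)$. Hence
\[
  \norm{U-R_\lambda U}\le2\norm{U-\tilde u}+\norm{\tilde u-R_\lambda\tilde u}
  \lesssim\norm{U-R^n_\lambda U}+\norm{\omega U}.
\]
Square and integrate against $\lambda^{-3}\dd\lambda$. Since
$\int_0^\infty\omega^2\lambda^{-3}\dd\lambda=\frac12\delta_n^{-2}$, the claim follows
from Lemma~\ref{lem:root}(b).
\end{proof}

\section{The square root estimate on convex domains}\label{sec:convex}

The reflection $(t,x,v)\mapsto(-t,-x,v)$ turns $T$ into $-T$, preserves convexity, and
exchanges the subscripts $\mp$. So every statement proved for $\cL_G$ has a counterpart
for the operator $\cL_G^\sharp=-T-\Div(A^*\nabla)$ with the condition $\cX_+(G)$.

\subsection{Passage to the limit}

\begin{lemma}[Weak limits]\label{lem:limit}
Let $(U_n)$ be bounded in $L^2(\R^{1+2d})$, with $\norm{\cL_n^{1/2}U_n}\le K$. Then a
subsequence converges weakly in $\cE$ to some $U$, and $u=U|_\cG$ satisfies
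\[
  [U]+[u]_-\lesssim K,\qquad \lim_{\eps\downarrow0}\int_\cG(T\zeta_\eps)_+|u|^2=0 .
\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:pen} gives the subsequence and $[U]\lesssim K$. For $n\ge m$ we
have $\delta_n\le\delta_m$, so $\norm{U/\delta_m}\lesssim K$ for each $m$. Monotone
convergence and Proposition~\ref{prop:barrier}(b) give
$\int_\cG|u|^2/\tau_-\lesssim K^2$. The other two terms of $[u]_-^2$ are bounded by
$[U]^2$.

The function $\varrho$ is concave on $G$. Thus, for almost every $z$,
\[
  0<\varrho(\Phi_{-s}z)\le\varrho(z)-s\,T\varrho(z),\qquad 0<s<\tau_-(z).
\]
It follows that $(T\varrho)_+\le\varrho/\tau_-$ and
$(T\zeta_\eps)_+\le2\tau_-^{-1}\one_{\{\varrho<2\eps\}}$. Dominated convergence gives
the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Lemma~\ref{lem:green} and \eqref{eq:ell} show that $\cL_G$ is accretive. Let $\mu>0$,
extend $f\in L^2(\cG)$ by zero, and put $U_n=(\mu+\cL_n)^{-1}f$. By
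Lemma~\ref{lem:root}(a), Lemma~\ref{lem:limit} applies to this sequence.

By Proposition~\ref{prop:barrier}(b), $V_n\to0$ uniformly on compact subsets of $\cG$.
The limit therefore solves $(\mu+\cL)u=f$ in $\cG$, and it belongs to $\D(\cL_G)$.
Hence $\cL_G$ is maximal accretive. The solution is unique and the argument applies to
every subsequence, so
\begin{equation}\label{eq:resconv}
  \big((\mu+\cL_n)^{-1}f\big)\big|_\cG\rightharpoonup(\mu+\cL_G)^{-1}f
  \quad\text{in }L^2(\cG).
\end{equation}
By reflection, $\cL_G^\sharp$ is also maximal accretive. Lemma~\ref{lem:green} gives
$\cL_G^\sharp\subseteq\cL_G^*$, and maximality gives equality.
\end{proof}

\begin{proposition}[Lower bounds]\label{prop:lower}
On the domains of the respective square roots,
\[
  [u]_-\lesssim\norm{\cL_G^{1/2}u},\qquad [\psi]_+\lesssim\norm{\cL_G^{*1/2}\psi}.
\]
\end{proposition}

\begin{proof}
Let $f=(\mu+\cL_G)^{1/2}u$, extended by zero, and put $U_n=(\mu+\cL_n)^{-1/2}f$. By
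\eqref{eq:bal}, \eqref{eq:resconv} and dominated convergence,
$U_n|_\cG\rightharpoonup u$. Also $\norm{U_n}\le\mu^{-1/2}\norm f$ and
$\norm{\cL_n^{1/2}U_n}\lesssim\norm f$. Lemma~\ref{lem:limit} provides $U\in\cE$ with
$U|_\cG=u$ and
\begin{equation}\label{eq:ext}
  \mu^{1/2}\norm U+[U]+[u]_-\lesssim\norm{(\mu+\cL_G)^{1/2}u}.
\end{equation}
Letting $\mu\downarrow0$ proves the first bound. The second follows by reflection.
\end{proof}

\subsection{Density}

\begin{lemma}[Density of compactly supported functions]\label{lem:density}
The functions in $H^1(\R^{1+2d})$ with compact support in $\cG$ are dense in
$\cE_-(G)$.
\end{lemma}

\begin{proof}
We make successive reductions. In each, it is enough to find approximations which
converge in $L^2$ and are bounded in $\cE_-(G)$. They then converge weakly, and closed
subspaces are weakly closed. We use that, for $0\le\theta\le1$,
\begin{equation}\label{eq:product}
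  \cI(\theta u)\le2\cI(u)+2\int_\cG|u(z)|^2\int_0^{\tau_-(z)}
  \frac{|\theta(z)-\theta(\Phi_{-s}z)|^2}{s^2}\dd s\dd z .
\end{equation}

\emph{Step 1: bounded functions with bounded support.} Truncating the real and
imaginary parts of $u$ does not increase $[u]_-$. Cut-offs in $v$ are constant along
characteristics, so they are harmless. Once the velocity support is bounded, cut-offs
$\theta=\theta_0((t,x)/j)$ satisfy $|\theta-\theta\circ\Phi_{-s}|\le C\min\{1,s\}$
there, uniformly in $j\ge1$. By \eqref{eq:product}, we may assume that $u$ is bounded and
has bounded support.

\emph{Step 2: support away from the boundary.} We claim that $\zeta_\eps u$ is bounded
in $\cE_-(G)$. Only the last term in \eqref{eq:product} needs attention. Use the
measure-preserving coordinates $z=(t,x_0+tv,v)$. The characteristics meeting the support
of $u$ have $(x_0,v)$ in a bounded set. Each lies in $\cG$ for $t$ in an interval $I$.

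On $I$, the function $a=\min\{\varrho/\eps,2\}$ is concave with values in $[0,2]$, and
$\zeta_\eps=(a-1)_+$. If $a(t')\ge a(t)$, concavity gives
\[
  a(t')-a(t)\le\min\{2,|a'(t)||t'-t|\}.
\]
Therefore
\begin{align*}
  \iint_{I\times I}\frac{|a(t)-a(t')|^2}{|t-t'|^2}\dd t'\dd t
  &\le2\int_I\int_\R\min\Big\{\frac4{s^2},|a'(t)|^2\Big\}\dd s\dd t\\
  &=16\int_I|a'|\le64 .
\end{align*}
This proves the claim, so we may assume that $u$ has compact support in $\cG$.

\emph{Step 3: mollification.} For such $u$, extended by zero, convexity gives
\[
  [u]^2=[u]_-^2+\int_\cG\frac{|u|^2}{\tau_+}<\infty .
\]
Mollification in $(t,x)$ converges in $\cE$. By the same identity, it converges in
$\cE_-(G)$. The mollified functions lie in the required class.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\psi\in\D(\cL_G^*)$. By Proposition~\ref{prop:lower} and Remark~\ref{rem:TG},
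$\psi\in\D(T_G^{*1/2})$. If $u\in H^1$ has compact support in $\cG$, then
$u\in\D(T_G)$ and $T_Gu=Tu$. Using $u$ as a test function gives
\[
  \pair u{\cL_G^*\psi}=\pair{Tu}\psi+\pair{A\nabla u}{\nabla\psi}
  =\pair{T_G^{1/2}u}{T_G^{*1/2}\psi}+\pair{A\nabla u}{\nabla\psi}.
\]
Consequently,
\[
  |\pair u{\cL_G^*\psi}|\lesssim[u]_-[\psi]_+\lesssim[u]_-\norm{\cL_G^{*1/2}\psi}.
\]
By Lemma~\ref{lem:density}, this holds for every $u\in\cE_-(G)$.
Lemma~\ref{lem:root}(c) then gives $u\in\D(\cL_G^{1/2})$ and
$\norm{\cL_G^{1/2}u}\lesssim[u]_-$. Together with Proposition~\ref{prop:lower}, this
proves the statement for $\cL_G$. Reflection gives the statement for $\cL_G^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Take $A=I$. Let $u\in\cX_-(G)$ and $F=u+\cL u\in L^2(G;H^{-1}_v)$. For
$\psi\in\D(\cL_G^*)$, Lemma~\ref{lem:green} and Proposition~\ref{prop:lower} give
\[
  |\pair u{(1+\cL_G^*)\psi}|=|\pair F\psi|
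  \lesssim\norm F_{L^2H^{-1}_v}\norm{(1+\cL_G^*)^{1/2}\psi}.
\]
Lemma~\ref{lem:root}(c), with $B=1+\cL_G$, and Theorem~\ref{thm:main}(ii) yield the
embedding. The extension is given by \eqref{eq:ext} with $\mu=1$, and its spatial
regularity by Theorem~\ref{thm:whole}.
\end{proof}

\section{A counterexample without convexity}\label{sec:counter}

We remove a perforated screen from space--time. Mass passes through the holes and
diffuses onto the characteristics which start on the screen. Holes at many scales make
the Hardy integral diverge.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For $k\ge1$, let $s_k=2^{-17^k}$ and $O_k=s_k(\mathbb Z+(0,4^{-k}))\subset\R$. Define
\[
  F=\Big([0,1]\setminus\bigcup_kO_k\Big)\times[0,1]^{d-1},\qquad
  G=\R^{1+d}\setminus(\{0\}\times F).
\]
The set $F$ is compact with $|F|\ge2/3$, and $G$ is open and connected.

Choose $0\le g\in C_c^\infty(\R^{2d})$ equal to $1$ on $[-2,2]^{2d}$, and
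$\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Put $u_0=\one_{F^c}(x)g$. The solution
of $Tf=\Delta f$ for $t>0$ with initial value $u_0$ is given by Kolmogorov's formula
\begin{equation}\label{eq:kol}
  f(t,x_0+tv,v)=\iint u_0(x_0+t^{3/2}X,v+t^{1/2}Y)\,\Gamma(X,Y)\dd X\dd Y ,
\end{equation}
where $\Gamma$ is a fixed non-degenerate Gaussian density. It belongs to
$C([0,\infty);L^2)$ and has $\nabla f\in L^2$ by the energy identity. On bounded time
intervals, $0\le f\le Ce^{-|v|}$.

Let $u=\eta g$ for $t<0$ and $u=\eta f$ for $t>0$. The jump of $u$ at $t=0$ is supported
on the screen. Hence $u\in\cX(G)$ and $Tu-\Delta u\in L^2(\cG)$.

\emph{The absorbing condition.} The function $T\zeta_\eps$ is bounded by
$(1+|v|)/\eps$, and vanishes unless $|t|<2\eps$ and $\dist(x,F)<2\eps$. The points with
$x\notin F$ therefore contribute at most
\[
  C\,|\{x:0<\dist(x,F)<2\eps\}|\longrightarrow0
\]
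to the integral in \eqref{eq:absorb}. For $x\in F$, we have $\varrho=|t|$ and
$T\varrho=\operatorname{sgn}t$ almost everywhere. These points contribute
\[
  \frac1\eps\int_\eps^{2\eps}\norm{\one_Ff(t)}^2\dd t
  \longrightarrow\norm{\one_Fu_0}^2=0 .
\]
Thus $u\in\D(\cL_G)$.

\emph{The Hardy integral.} Let $x_0\in F$, $v\in[-1,1]^d$ and $s_k^{2/3}\le t\le1$.
Then $\tau_-(t,x_0+tv,v)=t$. The set $O_k$ fills a proportion at least $4^{-k}/2$ of
every interval of length $2t^{3/2}$. Restricting \eqref{eq:kol} to
$(X,Y)\in[-1,1]^{2d}$ gives $u(t,x_0+tv,v)\ge c\,4^{-k}$. Therefore
\[
  \int_\cG\frac{|u|^2}{\tau_-}\ge c\,16^{-k}\log(1/s_k)\ge c\,(17/16)^k
\]
for every $k$, and $u\notin\cE_-(G)$.
\end{proof}

\appendix

\section{The whole-space estimate}\label{app}

We prove Theorem~\ref{thm:whole} to keep the paper self-contained, and claim no novelty
for it. The argument follows the scheme of \cite{AHLMT,AtEN}. The regularised sign below
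is a classical device in hypoelliptic estimates; see for instance \cite{MX}.

\subsection{Hidden coercivity}

Let $\hat u(\sigma,\xi,v)$ be the Fourier transform in $(t,x)$, and set
\[
  h=\sigma+v\cdot\xi,\qquad q=(h^2+|\xi|^{4/3})^{1/2}.
\]
Then $\cI(u)=\pi\norm{|h|^{1/2}\hat u}^2$. For fixed $(\sigma,\xi)$ with $\xi\ne0$, use
$r=h|\xi|^{-2/3}$ as the velocity coordinate in the direction $\xi$. We have
$h^2/q\ge q/2$ for $|r|\ge1$, and
$\int_{-1}^1|g|^2\lesssim\int_1^2|g|^2+\int_{-1}^2|g'|^2$. Thus
\begin{equation}\label{eq:anchor}
  \norm{q^{1/2}\hat u}^2\lesssim\norm{\nabla u}^2+\int\frac{h^2}q|\hat u|^2 .
\end{equation}
Since $h^2/q\le|h|\le q$, we may replace $[u]^2$ in this appendix by the equivalent
quantity $\norm{\nabla u}^2+\norm{q^{1/2}\hat u}^2$. It dominates
$\norm{(-\Delta_x)^{1/6}u}^2$.

The form
\[
  \fa(u,\psi)=\pair{A\nabla u}{\nabla\psi}+\int ih\,\hat u\,\overline{\hat\psi}
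\]
is bounded by $C[u][\psi]$. Let $M$ be the multiplier $h/q$. As
$|\nabla(h/q)|\le|\xi|/q\le q^{1/2}$, we have $[Mu]\le2[u]$. For small $\eta>0$, the
operator $J=1+i\eta M$ is an automorphism of $\cE$, and $\Re\pair u{Ju}=\norm u^2$. By
\eqref{eq:anchor} and Young's inequality, for a fixed small $\eta$,
\begin{equation}\label{eq:hidden}
  \Re\fa(u,Ju)\ge\kappa\norm{\nabla u}^2+\eta\int\frac{h^2}q|\hat u|^2
  -2\eta\Lambda\norm{\nabla u}[u]\gtrsim[u]^2 .
\end{equation}
The Lax--Milgram lemma now solves $u+\lambda^2\cL u=f+\lambda\Div F$ in $\cE$. The
solution lies in $\cX$. Inequality \eqref{eq:W} with $\omega=1$ gives its bound and its
uniqueness in $\cX$.

Hence $\cL$ is maximal accretive, $\D(\cL)\subset\cE$, and
$\pair{\cL u}\psi=\fa(u,\psi)$ for $u\in\D(\cL)$ and $\psi\in\cE$. Its adjoint is
associated with the adjoint form, and is of the same type after reflection. It suffices
to prove
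\begin{equation}\label{eq:QE}
  \int_0^\infty\norm{f-R_\lambda f}^2\frac{\dd\lambda}{\lambda^3}\lesssim[f]^2,
  \qquad f\in\cE .
\end{equation}
Indeed, this gives $\norm{\cL^{1/2}f}+\norm{\cL^{*1/2}f}\lesssim[f]$. For
$u\in\D(\cL)$, \eqref{eq:hidden} then gives
\[
  [u]^2\lesssim|\pair{\cL^{1/2}u}{\cL^{*1/2}Ju}|\lesssim\norm{\cL^{1/2}u}[u],
\]
and $\D(\cL)$ is a core for $\cL^{1/2}$.

\subsection{The principal part}

The fields $T$ and $\nabla$ are left invariant for the group law
\[
  (t,x,v)\circ(s,y,w)=(t+s,x+y+sv,v+w),
\]
which has dilations $D_\lambda z=(\lambda^2t,\lambda^3x,\lambda v)$. By \cite{HS} there
is a left-invariant homogeneous metric with
$\dist(z,0)\asymp|t|^{1/2}+|x|^{1/3}+|v|$.

By \cite[Theorem~11]{Christ} there are $\varsigma,\eta_0\in(0,1)$ and nested partitions
$\mathcal D_k$, $k\in\mathbb Z$, of $\R^{1+2d}$ into open cubes, up to null sets. Each
$Q\in\mathcal D_k$ has diameter $\lesssim\ell(Q):=\varsigma^k$, contains a ball of
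radius $\gtrsim\ell(Q)$, and satisfies
\[
  |\{z\in Q:\dist(z,Q^c)\le\theta\ell(Q)\}|\lesssim\theta^{\eta_0}|Q|,
  \qquad 0<\theta\le1 .
\]
Write $F_Q$ for the mean of $F$ on $Q$. For $\varsigma^{k+1}<\lambda\le\varsigma^k$, let
$\cA_\lambda F=F_Q$ on each $Q\in\mathcal D_k$. Integrating by parts in $v$ against
$\min\{1,\dist(\cdot,Q^c)/(\theta\ell(Q))\}$ gives
\begin{equation}\label{eq:mean}
  |(\nabla g)_Q|\lesssim(\theta\ell(Q))^{-1}(|g|^2)_Q^{1/2}
  +\theta^{\eta_0/2}(|\nabla g|^2)_Q^{1/2}.
\end{equation}

Set $\Theta_\lambda F=\lambda R_\lambda\Div(AF)$. Consider the weights
\[
  \omega_*=(1+t^6+|x|^4+|v|^{12})^{-d},\qquad
  \omega_{z'}(z)=\omega_*\big(D_{1/(K\lambda)}(z'^{-1}\circ z)\big).
\]
For $K\ge1$ they satisfy
$\lambda|\nabla\omega_{z'}|+\lambda^2|T\omega_{z'}|\le C\omega_{z'}/K$. For a fixed large
$K$, \eqref{eq:W} therefore gives
$\norm{\omega_{z'}\Theta_\lambda F}\lesssim\norm{\omega_{z'}F}$. As
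$\omega_{z'}\in L^2$, the operator $\Theta_\lambda$ extends to constant vectors $a$. We
write $\Theta_\lambda a=\gamma_\lambda\cdot a$.

Let $Q\in\mathcal D_k$ with $k$ as above. For $z'\in Q$, we have
$\omega_{z'}\gtrsim1$ on $Q$. Hence $(|\gamma_\lambda|^2)_Q\lesssim1$ and
\[
  \int_Q|\Theta_\lambda F-\gamma_\lambda\cdot F_Q|^2
  \lesssim\frac1{|Q|}\int_Q\int\omega_{z'}(z)^2|F(z)-F(z')|^2\dd z\dd z' .
\]
Factor $z''=(s,y,w)$ as $(s,0,0)\circ(0,y,0)\circ(0,0,w)$. Plancherel's theorem for each
factor gives $\norm{F(\cdot\circ z'')-F}\lesssim\dist(z'',0)[F]$. Summing over $Q$ and
substituting $z=z'\circ z''$, we obtain
\begin{equation}\label{eq:pp}
  \norm{\Theta_\lambda F-\gamma_\lambda\cdot\cA_\lambda F}\lesssim\lambda[F],
  \qquad F\in\cE^d .
\end{equation}

\begin{lemma}[Principal part approximation]\label{lem:pp}
For $f\in\cE$, the function
$P_\lambda f=\lambda^{-1}(f-R_\lambda f)+\gamma_\lambda\cdot\cA_\lambda\nabla f$
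satisfies
\[
  \int_0^\infty\norm{P_\lambda f}^2\frac{\dd\lambda}\lambda\lesssim[f]^2 .
\]
\end{lemma}

\begin{proof}
Let $H=-\Delta+2q$, acting on $\hat f$. It is self-adjoint, nonnegative and injective,
with form domain $\cE$. For fixed $(\sigma,\xi)$ with $\xi\neq0$, test functions are a
core for this Schr\"odinger operator. On them,
\[
  \norm{Hg}^2=\norm{\Delta g}^2+4\norm{q^{1/2}\nabla g}^2
  +\int(4q^2-2\Delta q)|g|^2 .
\]
Since $\Delta q=|\xi|^{10/3}q^{-3}\le q^2$, we obtain
$\norm{Tg}+[\nabla g]\lesssim\norm{Hg}$ on $\D(H)$.

Put $f_k=\one_{[4^{-k},4^{1-k})}(H)f$ and $b_k=2^{-k}\norm{f_k}$. Then $f=\sum f_k$ in
$\cE$, and
\[
  \sum b_k^2\lesssim[f]^2,\qquad [f_k]\lesssim b_k,\qquad
  \norm{Tf_k}+[\nabla f_k]\lesssim2^{-k}b_k .
\]
If $2^k\le\lambda$, then \eqref{eq:mean} with $\theta=(2^k/\lambda)^{1/2}$ gives
\[
  \norm{P_\lambda f_k}\lesssim\lambda^{-1}\norm{f_k}+\norm{\cA_\lambda\nabla f_k}
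  \lesssim(2^k/\lambda)^{\eta_0/4}b_k .
\]
If $2^k>\lambda$, we write
\[
  P_\lambda f_k=\lambda R_\lambda Tf_k
  -(\Theta_\lambda\nabla f_k-\gamma_\lambda\cdot\cA_\lambda\nabla f_k),
\]
and \eqref{eq:pp} gives $\norm{P_\lambda f_k}\lesssim\lambda2^{-k}b_k$. Schur's test
finishes the proof.
\end{proof}

\subsection{The Carleson estimate}

Let $\widehat Q=Q\times(0,\ell(Q)]$. By Lemma~\ref{lem:pp} and the dyadic Carleson
embedding theorem, \eqref{eq:QE} follows from
\begin{equation}\label{eq:carleson}
  \iint_{\widehat Q}|\gamma_\lambda|^2\frac{\dd z\dd\lambda}\lambda\lesssim|Q|
  \quad\text{for every cube }Q .
\end{equation}

\emph{Test functions.} Fix $Q$, a point $z_Q=(t_Q,x_Q,v_Q)\in Q$ and a unit vector
$e\in\mathbb C^d$. Write $\ell=\ell(Q)$ and
\[
  L(z)=\chi\big(D_{1/\ell}(z_Q^{-1}\circ z)\big)\,e\cdot(v-v_Q),
\]
where $\chi$ is a fixed test function equal to $1$ on a large ball. Then $\nabla L=e$ on
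$Q$, and $[L]^2\lesssim\norm{\nabla L}^2+\norm L\norm{TL}\lesssim|Q|$.

For $0<\eps<1$, let $f=R_{\eps\ell}L$ and $g=f-L$. We have
$(\eps\ell)^{-2}\pair g\psi+\fa(g,\psi)=-\fa(L,\psi)$ for all $\psi\in\cE$. Taking
$\psi=Jg$ gives
\[
  (\eps\ell)^{-1}\norm g+[g]\lesssim|Q|^{1/2}.
\]
By \eqref{eq:mean} with $\theta=\eps^{1/2}$, we can fix $\eps$, independently of $Q$ and
$e$, so that
\[
  |(\nabla f)_Q-e|\le\tfrac18,\qquad (|\nabla f|^2)_Q\le C_2^2,
\]
where $C_2\ge1$ depends only on $d,\kappa,\Lambda$. Also
$\lambda^{-1}\norm{f-R_\lambda f}\le\lambda\norm{\cL f}\lesssim\lambda\ell^{-1}|Q|^{1/2}$.
Lemma~\ref{lem:pp} therefore gives
\begin{equation}\label{eq:test}
  \iint_{\widehat Q}|\gamma_\lambda\cdot\cA_\lambda\nabla f|^2
  \frac{\dd z\dd\lambda}\lambda\lesssim|Q| .
\end{equation}

\emph{Stopping time.} Let $N=16C_2^2$. Select the maximal subcubes $Q'$ of $Q$ with
$\Re((\nabla f)_{Q'}\cdot\bar e)<3/4$ or $(|\nabla f|)_{Q'}>N$. Let $B_1$ be the union
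of those of the first kind, and $B_2$ the union of the others. Then
\[
  \tfrac78|Q|\le\tfrac34|Q|+C_2|Q|^{1/2}|Q\setminus B_1|^{1/2},\qquad
  |B_2|\le C_2^2N^{-2}|Q| .
\]
Thus $\sum|Q'|\le(1-\eta_1)|Q|$, with $\eta_1=3(16C_2)^{-2}$.

Consider the cone
\[
  \mathcal C_e=\Big\{\gamma\in\mathbb C^d:\big|\gamma-|\gamma|\bar e\big|
  \le\frac{|\gamma|}{4N}\Big\}.
\]
On $\widehat Q\setminus\bigcup\widehat{Q'}$, the condition
$\gamma_\lambda\in\mathcal C_e$ implies
$|\gamma_\lambda\cdot\cA_\lambda\nabla f|\ge|\gamma_\lambda|/2$. Let $\nu$ be the measure
$|\gamma_\lambda|^2\dd z\dd\lambda/\lambda$, restricted to the set where
$\gamma_\lambda\in\mathcal C_e$ and $1/j<\lambda<j$. The number
$S=\sup_Q\nu(\widehat Q)/|Q|$ is finite. By \eqref{eq:test}, $S\le C+(1-\eta_1)S$, so
$S\lesssim1$ uniformly in $j$. Finitely many cones $\mathcal C_e$ cover $\mathbb C^d$.
This proves \eqref{eq:carleson}, and with it Theorem~\ref{thm:whole}.\qed

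\end{document}
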